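\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\vhs}{\textsc{vhs}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Endb}{\overline{\End}}

\title{The fundamental groups of diagrams of K\"ahler fibrations}
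\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite posets $I$ such that every commutative diagram of fibrations between compact K\"ahler manifolds indexed by $I$ has the same diagram of fundamental groups as a diagram of fibrations between projective manifolds. They are the posets having finitely many surjective linear representations in each dimension. In particular any three fibrations on a compact K\"ahler manifold can be realised simultaneously, whereas four cannot in general. On a manifold of algebraic codimension at most three, for instance a threefold, any finite number of fibrations can be realised, and this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

In its topological form, Kodaira's problem asks how much of the topology of a compact K\"ahler manifold can be found on a projective one. Voisin \cite{Voi04} showed that, from dimension four on, even the cohomology ring may be out of reach. The fundamental group behaves better. Claudon, H\"oring and Lin \cite{CHL19} proved that the fundamental group of a compact K\"ahler threefold is that of a projective manifold, and linear K\"ahler groups were treated in \cite{CCE14,Cla18}. Recently Jiang and Li \cite{JL26} obtained the statement for all K\"ahler groups, using the solution of Campana's abelianity conjecture by OpenAI \cite{OAI26}.

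Much of our knowledge of a K\"ahler group comes from the quotients defined by fibrations, and Arapura \cite{Ara11} proposed to study the homomorphisms together with the groups. One would therefore like to pass from K\"ahler to projective manifolds compatibly with maps. For arbitrary holomorphic maps this is impossible, by an example of Wang \cite{Wan09}. We consider \emph{fibrations}, i.e.\ proper surjective holomorphic maps with connected fibres.

\begin{definition}
Let $I$ be a finite poset. An \emph{$I$-diagram} consists of compact K\"ahler manifolds $(X_i)_{i\in I}$ and fibrations $f_{ij}:X_i\to X_j$ for $i\le j$, with $f_{ii}=\mathrm{id}$ and $f_{jk}f_{ij}=f_{ik}$. It is \emph{$\pi_1$-projective} if there exist an $I$-diagram $(Y_i,g_{ij})$ of projective manifolds and isomorphisms $\pi_1(X_i)\simeq\pi_1(Y_i)$ that identify $(f_{ij})_*$ with $(g_{ij})_*$, up to inner automorphisms.
\end{definition}

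A \emph{representation} of $I$ over a field is a commutative diagram $(V_i,\varphi_{ij})$ of finite-dimensional vector spaces indexed by $I$. We call it \emph{surjective} if all the $\varphi_{ij}$ are onto. Our main result describes exactly the shapes for which the passage to projective manifolds is always possible:

\begin{theorem}\label{thm:main}
For a finite poset $I$ the following are equivalent.
\begin{enumerate}[(a)]
\item Every $I$-diagram of compact K\"ahler manifolds is $\pi_1$-projective.
\item Every $I$-diagram of complex tori is $\pi_1$-projective.
\item In each dimension there are only finitely many isomorphism classes of surjective complex representations of $I$.
\end{enumerate}
\end{theorem}

When $I$ is a point this is the theorem of Jiang and Li. Classical results of Gabriel and Kleiner make the condition explicit. We write $(n_1,\dots,n_r)$ for the disjoint union of chains with $n_1,\dots,n_r$ elements, and $(\mathsf N,4)$ for the disjoint union of the poset $a<b>c<d$ and a chain with four elements.

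\begin{corollary}\label{cor:explicit}
\begin{enumerate}[(a)]
\item If the Hasse diagram of $I$ is a disjoint union of Dynkin diagrams of type $A$, $D$ or $E$, then every $I$-diagram is $\pi_1$-projective.
\item If $I$ has a least element $0$, then every $I$-diagram is $\pi_1$-projective if and only if $I\setminus\{0\}$ has no full subposet isomorphic to
\[
(1,1,1,1),\quad (2,2,2),\quad (1,3,3),\quad (1,2,5)\quad\text{or}\quad(\mathsf N,4).
\]
\end{enumerate}
\end{corollary}

Thus three fibrations on a compact K\"ahler manifold can always be realised on one projective manifold with the same fundamental group, but four cannot in general. Commutative squares and cubes of fibrations are always $\pi_1$-projective.

\subsection{Threefolds}

In the setting of \cite{CHL19} no restriction on the number of fibrations, or on their factorisations, is needed. We denote by $a(X)$ the algebraic dimension.

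\begin{theorem}\label{thm:three}
Let $I$ be any finite poset with a least element $0$. Every $I$-diagram such that $\dim X_0-a(X_0)\le 3$ is $\pi_1$-projective. In particular this holds if $X_0$ is a threefold. There is such a poset with five elements for which the conclusion fails with $X_0$ a torus of dimension four.
\end{theorem}

Algebraic approximations are known for threefolds \cite{Lin17} and for minimal models \cite{HW26}. They do not give this statement, since a deformation of $X_0$ need not carry along a given fibration.

Both theorems are proved in the same way. We first attach to the diagram a surjective representation $M$ of $I$ in variations of Hodge structure, using the algebraic reductions, and a Hodge class $\delta$ that measures how the fundamental groups are glued. For a single manifold $\delta$ vanishes, and this step is a variant of the strategy of \cite{JL26}. We then show that the diagram is $\pi_1$-projective if $M$ can be given a rationally polarised Hodge structure for which $\delta$ remains a Hodge class. A Mumford--Tate argument splits off a summand of $M$ that carries $\delta$ and is automatically algebraic. The remaining summand is handled by representation theory. The obstruction in the other direction is Voisin's.

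The implication (c)$\Rightarrow$(a) of Theorem \ref{thm:main}, and hence the positive statements of Corollary \ref{cor:explicit}, use the preprint \cite{OAI26} through Theorem \ref{thm:abelian}. Theorem \ref{thm:three} relies only on published results.

\section{Notation and basic definitions}

Manifolds are connected, and $\wt X$ is the universal cover of $X$. A fibration between manifolds is surjective on fundamental groups. A subset $D$ of a poset is a \emph{down-set} if $i\le j\in D$ implies $i\in D$. Connected components of a poset are those of its comparability graph. For a representation $M$ we set $\Endb(M):=\End(M)/\rad\End(M)$. Direct summands of a surjective representation are surjective.

A diagram is \emph{rooted} if its poset has a least element $0$. A base point in $X_0$ then gives groups $\Gamma_i=\pi_1(X_i)$, surjections $f_{ij}:\Gamma_i\to\Gamma_j$ and equivariant maps $\wt X_i\to\wt X_j$, all strictly compatible. A \emph{model} of a rooted diagram is a diagram $(X_i')$ with compatible fibrations $X'_i\to X_i$ inducing isomorphisms on fundamental groups. We then take for $\wt X_i'$ the pull-back of $\wt X_i$.

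By a \vhs\ we mean a variation of Hodge structure, on a rational or real local system, that admits a \emph{real} polarisation. It is \emph{$\Q$-polarisable} if the polarisation can be chosen rational. We omit pull-backs from the notation. A \vhs\ $V$ on $Z$ is of \emph{torus type} if its Hodge types are $(-1,0)$ and $(0,-1)$. It is then given by complex structures $J(z)$ on $V_\R$, for $z\in\wt Z$. The total space of the holomorphic bundle $\cL=(V\otimes\cO)/F^0$ over $\wt Z$ is identified with $\wt Z\times V_\R$, and the constant sections are holomorphic. We use the following facts.

\begin{enumerate}[(H1)]
\item On a smooth quasi-projective variety the monodromy of a \vhs\ is semisimple. Its flat sections form a Hodge substructure of each fibre, independent of the point \cite[\S7]{Sch73}, \cite[\S1]{Del87}. Hence the flat homomorphisms between two \vhs\ form a Hodge structure. The isotypic components are sub-\vhs, because central idempotents are fixed by the connected circle group.
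\item Let $U$ be a \vhs\ of weight $w$ on a compact K\"ahler manifold $Z$. Then $H^k(Z,U)$ has a Hodge structure of weight $w+k$, functorial in $Z$ and $U$. It is induced by the Hodge filtration of the de Rham complex, whose spectral sequence degenerates. If $Z$ is projective and $U$ is $\Q$-polarisable, so is $H^1(Z,U)$ \cite[\S2, Theorem 2.9]{Zuc79}.
\item If $V$ is a local system on $Z$, a \vhs\ of torus type on its restriction to a dense Zariski open set extends uniquely to $Z$. Indeed the period domain is a bounded convex domain, so Riemann's extension theorem and the maximum principle apply.
\end{enumerate}

\begin{lemma}\label{lem:section}
Let $V$ be a \vhs\ of torus type on a projective manifold $Z$, and set $G=\pi_1(Z)$. Then $H^0(Z,\cL)=V_\R^G$. If the class of a cocycle $\delta:G\to V_\R$ has type $(0,0)$, there is a holomorphic section $s$ of $\cL$ over $\wt Z$ such that $s(\gamma z)=\gamma s(z)+\delta(\gamma)$ for all $\gamma\in G$.
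\end{lemma}

\begin{proof}
The quotient of the de Rham complex by $F^0$ is $\cL$, placed in degree zero. By (H2) we get $H^k(Z,\cL)=H^k(Z,V_\C)/F^0$. For $k=0$ this is the first claim. For $k=1$ it shows that $\delta$ maps to zero in $H^1(Z,\cL)$, hence in its subspace $H^1(G,H^0(\wt Z,\cL))$. This is the second claim.
\end{proof}

The next lemma is an elementary form of the density statement used in \cite{CCE14,Cla18}.

\begin{lemma}\label{lem:polarise}
Let $(V,J)$ be a \vhs\ of torus type on a rational local system. There is a flat automorphism $b$ of $V_\R$ such that $(V,b^{-1}Jb)$ is $\Q$-polarisable.
\end{lemma}

\begin{proof}
Let $\psi$ be a real polarisation, and choose a flat rational alternating form $\psi'$ close to $\psi$. Then $\psi'=\psi(a\,\cdot,\cdot)$, where $a$ is flat, $\psi$-selfadjoint and close to the identity. The square root $b$ of $a$ given by the binomial series has the same properties. So $\psi'=\psi(b\,\cdot,b\,\cdot)$ polarises $b^{-1}Jb$.
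\end{proof}

\section{Algebraic reductions}

\subsection{The group of the general fibre}

Let $X$ be a compact K\"ahler manifold. On a smooth bimeromorphic model, the algebraic reduction is a fibration onto a projective manifold of dimension $a(X)$. Every meromorphic map from $X$ to a Moishezon space factors through it. Let $N(X)$ be the image in $\pi_1(X)$ of the fundamental group of a general fibre. It is a finitely generated normal subgroup, independent of the model.

\begin{theorem}\label{thm:abelian}
The group $N(X)$ is virtually abelian of rank at most $2(\dim X-a(X))$.
\end{theorem}

This combines the following known results. A very general fibre $F$ of the algebraic reduction is special \cite[Theorem 2.39]{Cam04}. The fundamental group of a special compact K\"ahler manifold is virtually abelian, by \cite[Theorem 1.1]{CC14} if $\dim F\le3$ and by \cite[Theorem 1.1]{OAI26} in general. Finally, finite \'etale covers of $F$ are special and hence have surjective Albanese maps \cite[\S5]{Cam04}, which bounds the rank.

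\begin{lemma}\label{lem:index}
If $f:X\to X'$ is a fibration between compact K\"ahler manifolds, then $f_*N(X)$ is a subgroup of finite index in $N(X')$.
\end{lemma}

\begin{proof}
The algebraic reduction of $X'$, composed with $f$, factors through that of $X$. So $\Pi:=f_*N(X)$ is contained in $N(X')$, and it is normal in $\pi_1(X')$. By \cite[\S3]{Cam94} there is a meromorphic fibration $\gamma:X'\dashrightarrow W$ with the following property: a subvariety through a very general point is contracted by $\gamma$ if and only if the fundamental group of its normalisation has finite image in $\pi_1(X')/\Pi$. Thus $\gamma f$ contracts the very general fibres of the algebraic reduction of $X$. Hence $W$ is dominated by a projective manifold, so it is Moishezon. Therefore $\gamma$ factors through the algebraic reduction of $X'$, and $N(X')$ has finite image in $\pi_1(X')/\Pi$.
\end{proof}

\subsection{A normal form for diagrams}

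For one manifold, a version of the next statement is obtained in \cite{JL26} with stacks and gerbes. We need a construction compatible with all the maps. It adapts the method of Godeaux--Serre \cite{Ser58} and Kresch--Vistoli \cite{KV04}.

\begin{proposition}\label{prop:normal}
Let $(X_i)$ be a rooted diagram such that $N(X_0)$ is virtually abelian, and set $N_i=N(X_i)$. After replacing the diagram by a model, there are a diagram $(Z_i,h_{ij})$ of projective manifolds and fibrations $p_i:X_i\to Z_i$ such that:
\begin{enumerate}[(i)]
\item $h_{ij}p_i=p_jf_{ij}$;
\item the kernel $\Lambda_i$ of $\Gamma_i\to G_i:=\pi_1(Z_i)$ is a free abelian subgroup of finite index in $N_i$, and it is the image of the fundamental group of a general fibre of $p_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:index} every $N_i$ is virtually abelian. Let us call a \emph{base} of the diagram the following data.
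\begin{itemize}
\item Free abelian subgroups $\Lambda_i\subset N_i$ of finite index, normal in $\Gamma_i$, with $f_{ij}(\Lambda_i)\subset\Lambda_j$. We put $G_i=\Gamma_i/\Lambda_i$ and $\wh X_i=\wt X_i/\Lambda_i$.
\item Simply connected complex manifolds $S_i$ with a proper action of $G_i$, such that $S_i/G_i$ is projective.
\item Equivariant fibrations $p_i:\wh X_i\to S_i$ such that the fundamental group of a general fibre surjects onto $\pi_1(\wh X_i)=\Lambda_i$.
\item Holomorphic maps $h_{ij}:S_i\to S_j$ with $h_{ij}p_i=p_jf_{ij}$.
\end{itemize}
It suffices to find a model with a base on which every $G_i$ acts freely, and to put $Z_i=S_i/G_i$.

\smallskip
\emph{Step 1. Some model has a base.} We argue by descending induction on the poset. Assume that the data are constructed for all $j>i$. We modify $X_i$ bimeromorphically so that it maps holomorphically to the new $X_j$, and so that its algebraic reduction is a fibration $q:X_i\to B$ onto a projective manifold. Blowing up $B$ and $X_i$, we arrange that the maps $X_i\to S_j/G_j$ factor through morphisms on $B$, and that $q$ is smooth outside a simple normal crossing divisor $\Delta$. Let $\Lambda_i$ be the intersection of all subgroups of $N_i$ of index at most $n$. For large $n$ it has the required properties.

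The quotient map $\Gamma_i\to\Gamma_i/N_i$ induces a homomorphism $\pi_1(B\setminus\Delta)\to\Gamma_i/N_i$. A meridian around a component of $\Delta$ has finite order in $\Gamma_i/N_i$: a power of it is the image of a meridian around a divisor in $X_i$ dominating that component. Let $U\subset B$ be a small polydisc adapted to $\Delta$. Then $\pi_1(U\setminus\Delta)$ is abelian and generated by meridians, and $\pi_1(q^{-1}(U\setminus\Delta))$ surjects onto $\pi_1(q^{-1}U)$. Hence $\pi_1(q^{-1}U)$ has finite image in $\Gamma_i/N_i$, and so also in $G_i$.

The preimage of $U$ in $\wh X_i$ is therefore a disjoint union of finite covers of $q^{-1}U$. Their Stein factorisations over $U$ glue to an equivariant fibration $\wh X_i\to S$. Here $S$ is a normal space on which $G_i$ acts properly, with quotient $B$. For $j>i$, a fibre of $\wh X_i\to S$ is connected and maps into a $G_j$-orbit in $S_j$, hence to a point. So $\wh X_i\to S_j$ factors through $S$.

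Let $S_i\to S$ be the canonical desingularisation \cite{BM97,Wlo09}. As the action is cocompact, it is a finite composition of blow-ups along invariant centres. Hence $S_i/G_i$ is projective over $B$. Replace $X_i$ by a smooth K\"ahler model of the quotient by $G_i$ of the main component of $\wh X_i\times_SS_i$. We obtain an equivariant fibration $p_i:\wh X_i\to S_i$. Let $F$ be a general fibre of $q$. A general fibre of $p_i$ is bimeromorphic to the cover of $F$ defined by $\pi_1(F)\twoheadrightarrow N_i/\Lambda_i$, so its fundamental group surjects onto $\Lambda_i$. The surjection $\Lambda_i\to\pi_1(S_i)$ is thus trivial, and $S_i$ is simply connected.

\smallskip
\emph{Step 2. Reducing the stabilisers.} Suppose that we are given, for every $j$, a normal subgroup $\Phi_j\subset G_j$ and an equivariant vector bundle $E_j$ on $S_j$, such that any $\gamma\notin\Phi_j$ fixing a point acts non-trivially on the fibre of $E_j$ at that point. We construct a model with a base $(S_i')$ whose stabilisers lie in $\Phi_i$.

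Fix $m\ge\dim S_j+3$ and let $P_j\to S_j$ be the bundle of lines in $(E_j\oplus\cO)^{\oplus m}$. Let $n$ be its relative dimension. A power of $\cO(1)$ descends to $P_j/G_j$ and is relatively ample over $S_j/G_j$, so we can embed $P_j/G_j$ in a projective space. An element $\gamma\notin\Phi_j$ fixing a point of $S_j$ has at least two eigenvalues on the fibre of $E_j\oplus\cO$. Hence the locus $\Sigma\subset P_j$ of points fixed by some such $\gamma$ has codimension at least $m$ in each fibre.

Let $Q_j\subset P_j$ be the preimage of a general linear subspace of codimension $\dim S_j+n-m+1$. It is disjoint from $\Sigma$. \emph{Every} fibre of $Q_j\to S_j$ is the preimage of a linear subspace of codimension at most $n-2$ under a finite map defined on $\PP^n$. It is thus connected and simply connected, by the Lefschetz theorem in the form \cite[Theorem 9.1]{FL81}.

Let $S_i'$ be the fibre product over $S_i$ of the spaces $h_{ij}^*Q_j$ for all $j\ge i$, and put
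\[
\wh X_i'=\wh X_i\times_{S_i}S_i',\qquad X_i'=\wh X_i'/G_i .
\]
For a general choice of the linear subspaces, all the spaces $Q_j$, $S_i'$ and $\wh X_i'$ are smooth, by Sard's theorem. The maps $S_i'\to S_i$ and $X_i'\to X_i$ are proper with connected and simply connected fibres. They therefore induce isomorphisms on fundamental groups.

The manifold $X_i'$ is K\"ahler, being a submanifold of a fibre product of projective bundles over $X_i$. The compact space $S_i'/G_i$ is finite over $\prod_{j\ge i}P_j/G_j$, hence projective. Forgetting factors defines compatible maps $S_i'\to S_j'$ and fibrations $X_i'\to X_j'$. The fibres of $\wh X_i'\to S_i'$ are those of $p_i$. So $(S_i')$ is a base of the model $(X_i')$. Since $S_i'$ maps equivariantly to $Q_i$, its stabilisers lie in $\Phi_i$.

\smallskip
\emph{Step 3. Conclusion.} Apply Step 2 with $E_j$ the tangent bundle and $\Phi_j$ the kernel of the action on $S_j$, which is finite. Then $\Phi_j$ acts trivially on $Q_j$, and $G_j/\Phi_j$ acts freely with projective quotient. By Proposition \ref{prop:gabber} there is an equivariant vector bundle on $Q_j$ on which $\Phi_j$ acts faithfully. Pull it back to $S_j'$ and apply Step 2 again, now with the trivial subgroups.
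\end{proof}

\subsection{Hodge theory of the normal form}

Let $p:X\to Z$ be one of the fibrations of Proposition \ref{prop:normal}. We drop the index and consider the $G$-module $V=\Lambda\otimes\Q$. The exactness in the next statement goes back to Arapura \cite{Ara11}. The existence of the \vhs\ is also proved in \cite{JL26}, by another method.

\begin{proposition}\label{prop:hodge}
For every finite-dimensional rational or real $G$-module $U$, restriction to $\Lambda$ gives an exact sequence
\begin{equation}\label{eq:exact}
0\to H^1(Z,U)\to H^1(X,U)\to\Hom_G(V,U)\to0 .
\end{equation}
Moreover $V$ underlies a \vhs\ of torus type on $Z$ such that \eqref{eq:exact} is a sequence of Hodge structures whenever $U$ is a \vhs\ on $Z$.
\end{proposition}

\begin{proof}
Let $\omega$ be a K\"ahler class on $X$ and $F$ a general fibre, of dimension $d$. The projection formula $p_*(p^*\alpha\cup\omega^d)=(\int_F\omega^d)\,\alpha$ shows that $H^2(Z,U)\to H^2(X,U)$ is injective. Since $H^2(G,U)$ injects into $H^2(Z,U)$, the inflation $H^2(G,U)\to H^2(\Gamma,U)$ is injective. The five-term exact sequence of $1\to\Lambda\to\Gamma\to G\to1$ now gives \eqref{eq:exact}.

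Let $Z^\circ$ be the set of regular values of $p$. The spaces $H_z=H_1(p^{-1}(z),\R)$ form a \vhs\ $H$ of torus type on $Z^\circ$, polarised by $\omega$, and the local system $V_\R$ is a quotient of $H$. Let $W\subset H$ be the sum of the isotypic components whose monodromy factors through $G$. By (H1) and (H3) it is a \vhs\ on $Z$, and by semisimplicity there is an injective $G$-linear map $V_\R\to W$.

For $z\in Z^\circ$, restriction to the fibre is a morphism of Hodge structures
\[
H^1(X,W)\to\Hom(H_z,W_z).
\]
By \eqref{eq:exact} its image is $\Hom_G(V_\R,W)$. The common kernel of the elements of this image is therefore a Hodge substructure of $H_z$. This common kernel is the kernel of $H_z\to V_\R$. So $V$ is a quotient \vhs\ of $H$, and it extends to $Z$ by (H3). For any \vhs\ $U$, the inclusion $\Hom_G(V,U)\subset\Hom(H_z,U_z)$ is now one of Hodge structures, and the last claim follows from (H2).
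\end{proof}

\subsection{Families of tori}\label{sub:tori}

Fix a rooted diagram in the normal form of Proposition \ref{prop:normal}, and any subset $I$ of its poset, with the induced order. The group $G:=G_0$ surjects onto each $G_i$.

\begin{definition}
A \emph{$G$-representation} is a rational representation $M=(V_i,\varphi_{ij})$ of $I$ in which $V_i$ is a $G_i$-module and the $\varphi_{ij}$ are equivariant. A \emph{Hodge structure} on $M$ is the choice of a \vhs\ of torus type on each $V_i$ over $Z_i$, such that the $\varphi_{ij}$ are morphisms of \vhs. It is \emph{$\Q$-polarisable} if each $V_i$ is. We put
\[
\cE(M)=\coker\Big(d:\bigoplus_{i\in I}H^1(Z_i,V_i)\to\bigoplus_{i<j}H^1(Z_i,V_j)\Big),\qquad (db)_{ij}=h_{ij}^*b_j-\varphi_{ij}b_i .
\]
\end{definition}

The functor $\cE$ is additive. By (H2), a Hodge structure on $M$ induces one of weight zero on $\cE(M)$, which is $\Q$-polarisable if that of $M$ is.

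The spaces $V_i=\Lambda_i\otimes\Q$, with the maps $\varphi_{ij}$ induced by $f_{ij}$, form a $G$-representation $M_X$. It is surjective by Lemma \ref{lem:index}. By \eqref{eq:exact} there are classes $c_i\in H^1(X_i,V_i)$ restricting to the identity of $V_i$. The classes
\begin{equation}\label{eq:delta}
\delta_{ij}=f_{ij}^*c_j-\varphi_{ij}c_i
\end{equation}
vanish on $\Lambda_i$, so they lie in $H^1(Z_i,V_j)$. Their image $\delta\in\cE(M_X)$ does not depend on the $c_i$, even if we allow real classes $c_i$.

\begin{lemma}\label{lem:delta}
The \vhs\ of Proposition \ref{prop:hodge} define a Hodge structure on $M_X$ for which $\delta$ has type $(0,0)$.
\end{lemma}

\begin{proof}
As \eqref{eq:exact} is a sequence of Hodge structures, we can choose real classes $c_i$ of type $(0,0)$. Then $f_{ij}^*c_j$ has type $(0,0)$, and it restricts to $\varphi_{ij}\in\Hom_{G_i}(V_i,V_j)$. So $\varphi_{ij}$ is a morphism of \vhs. It follows that the classes \eqref{eq:delta} have type $(0,0)$.
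\end{proof}

\begin{proposition}\label{prop:realise}
Suppose that $M_X$ has a $\Q$-polarisable Hodge structure, possibly different from the previous one, for which $\delta$ has type $(0,0)$. Then $(X_i)_{i\in I}$ is $\pi_1$-projective.
\end{proposition}

\begin{proof}
The category of $\Q$-polarisable Hodge structures is semisimple, so $\delta$ has a rational representative of type $(0,0)$. Changing $c_i$ by an element of $H^1(Z_i,V_i)$, we may thus assume that the $c_i$ are rational and that all the $\delta_{ij}$ have type $(0,0)$. Represent $c_i$ by a cocycle $c_i:\Gamma_i\to V_i$. Its restriction to $\Lambda_i$ is the inclusion, and \eqref{eq:delta} now defines cocycles $\delta_{ij}:G_i\to V_j$.

\smallskip
\emph{Step 1. The manifolds.} Let $\Gamma_i$ act on the total space $\wt Z_i\times V_{i,\R}$ of $\cL_i$ by
\[
\gamma(z,v)=(\gamma z,\gamma v+c_i(\gamma)).
\]
The action is holomorphic, proper and free. The quotient $Y_i$ is a smooth family of tori over $Z_i$, and $\pi_1(Y_i)=\Gamma_i$.

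Let $\psi$ be a rational polarisation of $V_i$. The closed form $\psi(dv\wedge dv)$ descends to $Y_i$. It is of type $(1,1)$ and positive on the fibres, and its kernel is tangent to the constant sections. Its class is a rational multiple of $\psi(c_i\cup c_i)$, hence rational. Adding the pull-back of a rational K\"ahler form on $Z_i$ gives a rational K\"ahler form. So $Y_i$ is projective.

\smallskip
\emph{Step 2. The maps.} Let $z_i\in\wt Z_i$ be the images of one point of $\wt Z_0$. Let $\mathrm{pr}$ denote the canonical projection of a semisimple $G$-module onto its invariants. It commutes with the $\varphi_{ij}$. By Lemma \ref{lem:section} there are holomorphic sections $s_{ij}$ of $\cL_j$ over $\wt Z_i$ with $s_{ij}(\gamma z)=\gamma s_{ij}(z)+\delta_{ij}(\gamma)$. Subtracting an invariant vector, we arrange that $\mathrm{pr}(s_{ij}(z_i))=0$. The holomorphic map
\[
(z,v)\mapsto\big(h_{ij}(z),\ \varphi_{ij}(v)+s_{ij}(z)\big)
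\]
is equivariant with respect to $f_{ij}:\Gamma_i\to\Gamma_j$. It defines a morphism $g_{ij}:Y_i\to Y_j$ inducing this homomorphism.

For $i<j<k$ we have $\delta_{ik}=\varphi_{jk}\delta_{ij}+\delta_{jk}f_{ij}$. So $s_{ik}-\varphi_{jk}s_{ij}-s_{jk}h_{ij}$ descends to a section of $\cL_k$ over $Z_i$. By Lemma \ref{lem:section} it is a constant invariant vector. Evaluating at $z_i$ and applying $\mathrm{pr}$, we see that it is zero. Hence $g_{jk}g_{ij}=g_{ik}$.

\smallskip
\emph{Step 3. The $g_{ij}$ are fibrations.} They are surjective because $h_{ij}$ and $\varphi_{ij}$ are. Let $z\in Z_j$ be general, and indicate the fibres over $z$ by a subscript. The map $Y_{i,z}\to Y_{j,z}$ is a proper submersion from a manifold onto a torus with fundamental group $\Lambda_j$. It suffices to show that it is surjective on fundamental groups.

The image of $\pi_1(Y_{i,z})$ in $\Gamma_i$ is the full preimage of the image of $\pi_1(Z_{i,z})$ in $G_i$. It thus contains the image of $\pi_1(X_{i,z})$. The latter surjects onto $\Lambda_j$, because $X_{i,z}\to X_{j,z}$ is a fibration onto a general fibre of $p_j$.
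\end{proof}

\section{Representations of posets}

\subsection{A dichotomy}

Fix the number field $K=\Q(u)$, where $u^4+u+1=0$. It is totally imaginary and $u$ is a unit. The Galois group of the equation is $\mathfrak S_4$, so $K$ has no subfield other than $\Q$ and $K$, and no non-trivial automorphism.

A finite-dimensional $\Q$-algebra $A$ is \emph{split} if $A/\rad A$ is a product of matrix algebras over $\Q$. The next lemma is the reduction algorithm for matrix problems \cite{Dro80,Bel00}, carried out over $\Q$ and in the presence of an open condition.

\begin{lemma}\label{lem:reduction}
Let $A$ be a split subalgebra of a finite-dimensional $\Q$-algebra $A^+$. Let $B\subset A^+$ be an $A$-subbimodule and let $x\in A^+$ satisfy $[A,x]\subset B$, so that $A_\C^\times$ acts by conjugation on $x+B_\C$. Let $\Omega\subset x+B_\C$ be an invariant Zariski open set. Then one of the following holds:
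\begin{enumerate}[(1)]
\item $\Omega$ is a finite union of orbits of rational points;
\item there are an affine subspace $\mathbb A\subset x+B_\C$ meeting $\Omega$ and a non-constant affine function $t$ on $\mathbb A$, both defined over $\Q$, such that $t$ takes equal values at conjugate points of $\mathbb A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\dim B$, and may assume $B\ne0$ and $\Omega\neq\emptyset$. Choose a maximal subbimodule $B'\subset B$. The simple bimodule $S=B/B'$ is killed on both sides by $\rad A$. It is a space of rectangular matrices, on which two factors $a,b$ of $A/\rad A$ act on the left and on the right. Let $\partial:A\to S$ be the derivation $g\mapsto[g,x]$. The induced action on $(x+B)/B'\simeq S$ is
\[
s\mapsto gsg^{-1}+\partial(g)g^{-1}.
\]
The space $\partial(\rad A)$ is a subbimodule of $S$, so there are two cases.

If $\partial(\rad A)=S$, then $1+\rad A_\C$ acts transitively on $S_\C$. The algebra $\ker\partial$ surjects onto $A/\rad A$, so it is split.

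If $\partial(\rad A)=0$, then $\partial$ is a derivation of the semisimple algebra $A/\rad A$, hence inner. Translating $x$ by an element of $B$, we may assume $\partial=0$, and the action becomes $s\mapsto g_asg_b^{-1}$. If $a=b$, the trace on $S$ gives (2) with $\mathbb A=x+B_\C$. If $a\ne b$, the orbits in $S_\C$ are classified by the rank and have rational representatives $s_k$. The algebras $\{g\in A\mid g_as_k=s_kg_b\}$ are split, since the three indecomposable representations of the quiver $\bullet\to\bullet$ have endomorphism ring $\Q$.

Unless (2) has been obtained, we have found finitely many rational points $x_k\in x+B$ with the following properties. The algebra $A_k=\{g\in A\mid[g,x_k]\in B'\}$ is split. Each orbit meets exactly one of the spaces $x_k+B'_\C$, and it meets it in a single orbit of $A_{k,\C}^\times$. We conclude by applying the induction hypothesis to $(A_k,B',x_k)$ and the intersections of $\Omega$ with these spaces.
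\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $I$ be a finite poset.
\begin{enumerate}[(a)]
\item If $I$ satisfies condition \ref{thm:main}(c), every indecomposable surjective rational representation $R$ has $\Endb(R)=\Q$.
\item Otherwise there is a surjective rational representation $M$ with $K\subset\End(M)$ and $\Endb(M)=K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Representations of $I$ are modules over its incidence algebra. For projective rational representations $P_0,P_1$, apply Lemma \ref{lem:reduction} with
\[
A^+=\End(P_0\oplus P_1),\quad A=\End(P_0)\times\End(P_1),\quad B=\Hom(P_1,P_0),\quad x=0 .
\]
The algebra $A$ is split, because indecomposable projective representations have endomorphism ring $\Q$. Let $\Omega$ be the set of $p\in B_\C$ such that $\coker p$ is a surjective representation. It is open and defined over $\Q$, since the condition says that the maps $(P_0)_i\oplus(P_1)_j\to(P_0)_j$ are onto for $i\le j$.

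Any $p$ is the direct sum of a minimal presentation of $\coker p$, an isomorphism of projectives, and a map $P\to0$. By Krull--Schmidt, two points of $B_\C$ are therefore conjugate if and only if their cokernels are isomorphic.

Suppose that alternative (1) holds for all $P_0,P_1$. Representations of a given dimension have presentations with finitely many pairs $(P_0,P_1)$, so \ref{thm:main}(c) holds. Moreover every surjective complex representation is defined over $\Q$. If $R$ is as in (a), then $R_\C$ is a sum of indecomposable representations defined over $\Q$. By the Noether--Deuring theorem there is only one summand, and so $\Endb(R)=\Q$.

Otherwise choose $P_0,P_1$ with $\dim P_0+\dim P_1$ minimal such that (1) fails. Then (2) holds, so there are infinitely many surjective representations of bounded dimension and \ref{thm:main}(c) fails. If $p\in\Omega$ has a decomposable cokernel, it is a direct sum of two smaller presentations. By minimality, the points of $\Omega$ whose cokernel is zero or decomposable form finitely many orbits.

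Choose a line in $\mathbb A$, defined over $\Q$, that meets $\Omega$ and on which $t$ is a coordinate. All but finitely many of its points give indecomposable surjective representations, and these are pairwise non-isomorphic. The point $t=u+n$, for a large integer $n$, gives a representation over $K$. Let $M$ be the underlying rational representation. Then $M_\C$ is the sum of four pairwise non-isomorphic indecomposable representations. So $\Endb(M)$ has dimension four and equals $K$.
\end{proof}

We also need to reduce to rooted diagrams. Call $I$ \emph{tree-like} if, for every down-set $D$ and every minimal element $t$ of $I\setminus D$, distinct components of $I_{<t}=\{i\mid i<t\}$ lie in distinct components of $D$.

\begin{lemma}\label{lem:tree}
\begin{enumerate}[(a)]
\item If $I$ is tree-like, every $I$-diagram extends to a rooted diagram indexed by $I\sqcup\{0\}$. Likewise every surjective representation extends to a surjective representation of $I\sqcup\{0\}$.
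\item If $I$ is not tree-like, then \ref{thm:main}(c) fails. Moreover there is a rational representation $M$ with $\End(M)=K$ and lattices $L_i\subset V_i$ such that $\varphi_{ij}(L_i)=L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction on a down-set $D$ that, for each component $C$ of $D$, there is a compact K\"ahler manifold $X_C$ with compatible fibrations onto the $X_i$, $i\in C$. Let $t$ be minimal in $I\setminus D$, and let $C_1,\dots,C_r$ be the components of $D$ meeting $I_{<t}$. If $r=0$, take $X_{\{t\}}=X_t$.

Otherwise each $C_k\cap I_{<t}$ is connected, so the composite $X_{C_k}\to X_i\to X_t$ does not depend on $i\in C_k\cap I_{<t}$. Take a K\"ahler desingularisation of the main component of the fibre product of the $X_{C_k}$ over $X_t$. It maps onto each $X_{C_k}$ with connected general fibre, hence by a fibration. This treats the component of $t$ in $D\cup\{t\}$. Finally let $X_0$ be the product of the $X_C$ over the components $C$ of $I$. The same argument applies to vector spaces.

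(b) Let $C$ be one of two components of $I_{<t}$ lying in the same component of $D$. Let $D'$ be the component of $t$ in $D\cup\{t\}$; it is a down-set. Given a field $k$ and $\lambda\in k^\times$, put $V_i=k$ for $i\in D'$ and $V_i=0$ otherwise. Let all the maps within $D'$ be the identity, except for $\varphi_{it}=\lambda$ when $i\in C$. For $k=\C$ these surjective representations are pairwise non-isomorphic. For $k=K$ and $\lambda=u$, the rational endomorphisms are given by the commutant of $u$, which is $K$. We take $L_i=\Z[u]$ for $i\in D'$.
\end{proof}

\subsection{Changing the Hodge structure}

We return to the setting of Subsection \ref{sub:tori}. We consider the following condition on a $G$-representation $M$, which only involves the underlying representation of $I$ and passes to direct summands:
\begin{itemize}
\item[$(*)$] for every indecomposable summand $R$, either $\Endb(R)=\Q$, or $\Endb(R)$ is an imaginary quadratic field and $R$ has multiplicity one.
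\end{itemize}
We assume throughout that $G$ preserves a lattice in each $V_i$, as it does for $M_X$ and its summands.

\begin{lemma}\label{lem:algebraise}
If $M$ satisfies $(*)$ and has a Hodge structure, then it has a $\Q$-polarisable one.
\end{lemma}

\begin{proof}
Let $A$ be the algebra of endomorphisms of the underlying representation of $I$. The image of $\Q[G]$ in $A$ is semisimple by (H1). By the Wedderburn--Malcev theorem it lies in a complement $A_0$ of $\rad A$. Write $A_0=\prod_\alpha\End_{D_\alpha}(W_\alpha)$, where the $W_\alpha$ are the simple $A$-modules and the $D_\alpha$ are division algebras. Then
\[
M=\bigoplus_\alpha W_\alpha\otimes_{D_\alpha}R_\alpha ,
\]
and $G$ acts through the $W_\alpha$. The $R_\alpha$ are the indecomposable summands of $M$. They satisfy $\Endb(R_\alpha)=D_\alpha$ and have multiplicity $\dim_{D_\alpha}W_\alpha$.

For $z\in\wt Z_0$ the given Hodge structure defines an element $J(z)\in A_\R$. Let $J_\alpha(z)$ be its action on $W_{\alpha,\R}$. Every $A$-submodule of $V_i$ is stable under $G$ and under all the $J(z)$, so it is a sub-\vhs. If $(R_\alpha)_i\ne0$, then $W_\alpha$ is a composition factor of the $A$-module $V_i$. Hence $(W_\alpha,J_\alpha)$ is a \vhs\ of torus type on $Z_0$, which is a pull-back from $Z_i$ for every such $i$.

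If $D_\alpha=\Q$, we conjugate $J_\alpha$ by a flat automorphism so that it becomes $\Q$-polarisable (Lemma \ref{lem:polarise}). It remains a pull-back from the same $Z_i$, and the polarisation descends since $Z_0\to Z_i$ is a fibration.

Otherwise $W_\alpha=D_\alpha$ is an imaginary quadratic field. Then $J_\alpha=\pm\sqrt{-1}$, and $G$ acts by elements of norm one because it preserves a lattice. So $J_\alpha$ is already polarised by $\mathrm{tr}(\xi x\bar y)$, for a suitable imaginary $\xi\in D_\alpha$.

Now $\bigoplus J_\alpha\otimes1$ is a $\Q$-polarisable Hodge structure on $M$.
\end{proof}

This construction pays no attention to $\cE(M)$. The next proposition shows that a Hodge class there creates no further obstruction.

\begin{proposition}\label{prop:MT}
Let $M$ be a $G$-representation satisfying $(*)$ and endowed with a Hodge structure $J$. Let $\delta\in\cE(M)$ be a rational class of type $(0,0)$. Then $M$ has a $\Q$-polarisable Hodge structure for which $\delta$ has type $(0,0)$.
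\end{proposition}

\begin{proof}
Denote by $M^\natural$ the same $G$-representation with a $\Q$-polarisable Hodge structure, given by Lemma \ref{lem:algebraise}. In this proof all homomorphisms are $G$-linear. By (H1) the algebra $E=\End(M)$ and the spaces
\[
H=\Hom(M,M^\natural),\qquad E^\natural=\End(M^\natural)
\]
are Hodge structures of weight zero, with the same underlying vector space. The Hodge structures $E^\natural$ and $\cE(M^\natural)$ are $\Q$-polarisable. Composition $E^\natural\otimes H\to H$ is a morphism of Hodge structures. So is
\[
\ev:H\to\cE(M^\natural),\qquad n\mapsto n_*\delta,
\]
because $\delta$ has type $(0,0)$.

\smallskip
\emph{Step 1. Making the Mumford--Tate group reductive.} Let $\mathbf G$ be the Mumford--Tate group of $H\oplus E^\natural\oplus\cE(M^\natural)$, and let $\mathbf G_1$ be the kernel of its action on $E^\natural\oplus\cE(M^\natural)$. The quotient $\mathbf G/\mathbf G_1$ is the Mumford--Tate group of a $\Q$-polarisable Hodge structure. So it is reductive, and its rational representations are $\Q$-polarisable Hodge structures. In particular the unipotent radical $\mathbf U$ of $\mathbf G$ lies in $\mathbf G_1$.

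The group $\mathbf G$ respects the two morphisms above. An element of $\mathbf G_1(\R)$ therefore acts $E^\natural$-linearly on $H_\R$ and preserves $\ev$. Since $H$ is a free $E^\natural$-module generated by the identity, this element acts by $n\mapsto n\gamma^{-1}$ for some $\gamma\in E_\R^\times$ with $\gamma_*\delta=\delta$.

Let $\mathbf L\subset\mathbf G$ be a Levi subgroup defined over $\Q$. By \cite{Mos56}, some element of $\mathbf U(\R)$ conjugates the homomorphism $\mathbb S\to\mathbf G_\R$ defining the Hodge structure into $\mathbf L_\R$. Replace $J$ by $\gamma J\gamma^{-1}$ for the corresponding $\gamma$. This realises that conjugation on $H$, and does not affect $E^\natural$ and $\cE(M^\natural)$. Since $\gamma_*\delta=\delta$, the class $\delta$ still has type $(0,0)$.

\smallskip
\emph{Step 2. Splitting off the part carrying $\delta$.} The group $\mathbf L_1=\mathbf L\cap\mathbf G_1$ is normal in $\mathbf L$, hence reductive. Write $H=H'\oplus H''$, where $H'$ is the space of $\mathbf L_1$-invariants and $H''$ is the sum of the non-trivial simple $\mathbf L_1$-submodules. Both are stable under $\mathbf L$ and $E^\natural$. The Hodge structure $H'$ is a representation of $\mathbf L/\mathbf L_1=\mathbf G/\mathbf G_1$, so it is $\Q$-polarisable. Moreover $\ev(H'')=0$, since $\mathbf L_1$ acts trivially on $\cE(M^\natural)$.

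The projection onto $H'$ is $E^\natural$-linear, so it is $n\mapsto ne$ for an idempotent $e\in E$. The projection has type $(0,0)$, and right composition $E\to\End_\Q(H)$ is an injective morphism of Hodge structures. Hence $e$ has type $(0,0)$. Thus
\[
M=M'\oplus M'',\qquad M'=eM,\quad M''=(1-e)M,
\]
compatibly with the Hodge structure, and $H'=\Hom(M',M^\natural)$. As $1-e\in H''$, we have $(1-e)_*\delta=0$, that is $\delta\in\cE(M')$.

For each $i$, evaluation is an injective morphism of \vhs\ $V_i'\to\Hom_\Q(H',V_i^\natural)$. So the Hodge structure of $M'$ is $\Q$-polarisable. We keep it, and replace that of $M''$ by a $\Q$-polarisable one using Lemma \ref{lem:algebraise}.
\end{proof}

\section{Proofs of the main results}

\subsection{Two criteria}

Combining Lemma \ref{lem:delta} with Propositions \ref{prop:MT} and \ref{prop:realise}, we obtain a sufficient condition that applies to individual diagrams of any shape.

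\begin{theorem}\label{thm:criterion}
Consider a rooted diagram such that $N(X_0)$ is virtually abelian, and a subset $I$ of its poset. If the surjective representation $M_X$ of $I$ satisfies $(*)$, then $(X_i)_{i\in I}$ is $\pi_1$-projective. \qed
\end{theorem}

The obstruction is the one found by Voisin \cite{Voi04}, in the following form.

\begin{lemma}\label{lem:voisin}
Let $M$ be a rational representation of $I$ with $\Endb(M)=K$. There are no $\Q$-polarisable Hodge structures of type $\{(-1,0),(0,-1)\}$ on the $V_i$ such that the $\varphi_{ij}$ are morphisms of Hodge structures.
\end{lemma}

\begin{proof}
Such structures would define an element $J\in\End(M)_\R$. Put $V=\bigoplus V_i$ and $H=V/(\rad\End(M))V$. Then $H$ is a non-zero $K$-vector space and a quotient Hodge structure of $V$, on which $J$ acts by an element of $K_\R$. Let $\dagger$ be the adjunction on $\End_\Q(H)$ defined by a rational polarisation, so that $J^\dagger=-J$. The field $K\cap K^\dagger$ contains $J$ in its real span, so it is not $\Q$. Hence it is $K$, and $\dagger$ is a non-trivial automorphism of $K$. This is impossible.
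\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:explicit}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (a)$\Rightarrow$(b) is clear.

Assume (c). By Lemma \ref{lem:tree} the poset is tree-like, and any $I$-diagram extends to a rooted diagram. The group $N(X_0)$ is virtually abelian by Theorem \ref{thm:abelian}. The representation $M_X$ of $I$ is surjective, so it satisfies $(*)$ by Proposition \ref{prop:dichotomy}(a). Theorem \ref{thm:criterion} gives (a).

Assume that (c) fails. We claim that there are a rational representation $M$ with $K\subset\End(M)$ and $\Endb(M)=K$, and lattices $L_i\subset V_i$ with $\varphi_{ij}(L_i)=L_j$. If $I$ is not tree-like, this is Lemma \ref{lem:tree}(b). If $I$ is tree-like, take $M$ from Proposition \ref{prop:dichotomy}(b), extend it by Lemma \ref{lem:tree}(a), and let $L_i$ be the image of a lattice in $V_0$.

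An element $J\in K_\R\simeq\C^2$ with $J^2=-1$ turns the quotients $V_{i,\R}/L_i$ into complex tori, and the $\varphi_{ij}$ into fibrations. If this diagram were $\pi_1$-projective, the spaces $H_1(Y_i,\Q)\simeq V_i$ would contradict Lemma \ref{lem:voisin}. So (b) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
In case (a), the representations of $I$ are those of a union of Dynkin quivers. These have finitely many indecomposable representations \cite{Gab72}.

In case (b), a surjective representation is the same thing as a vector space $V_0$ with an order-preserving family of subspaces $\ker\varphi_{0i}$, indexed by $I\setminus\{0\}$. By Kleiner's theorem \cite{Kle72}, \cite[Chapter 10]{Sim92}, there are finitely many indecomposable such families if none of the five posets occurs. If one of them occurs, there are infinitely many in some fixed dimension.
\end{proof}

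\subsection{Proof of Theorem \ref{thm:three}}

By Theorem \ref{thm:abelian}, for which \cite{CC14} suffices here, $N(X_0)$ is virtually abelian and $\dim V_0\le6$. We check $(*)$ for $M_X$, taking for $I$ the whole poset.

Let $R$ be an indecomposable summand with $D:=\Endb(R)\ne\Q$. By Wedderburn's theorem we can lift $D$ to a subalgebra of $\End(R)$. Since $R$ is surjective, it is determined by the $D$-vector space $R_0\neq0$ and the $D$-subspaces $\ker(R_0\to R_i)$. If $\dim_DR_0=1$, all these subspaces are $0$ or $R_0$. Then $\End(R)=\End_\Q(R_0)$, which is not local. Hence
\[
4\le2\dim_\Q D\le\dim_\Q R_0\le6 .
\]
It follows that $R$ has multiplicity one and that $D$ is a field of degree two or three. So $D$ is a quotient of the algebra of endomorphisms of the underlying representation of $M_X$. The image of $J(z)$ in $D_\R$ is a square root of $-1$, so $D$ is totally imaginary, hence imaginary quadratic. Thus $(*)$ holds and Theorem \ref{thm:criterion} applies.

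For the last assertion consider the two-dimensional torus $T=K_\R/\Z[u]$, with a complex structure $J\in K_\R$. Following Voisin's configuration, take the four fibrations $T\times T\to T$ sending $(x,y)$ to
\[
x,\qquad y,\qquad y-x,\qquad y-ux .
\]
A $\Q$-linear endomorphism of $K^2$ preserving the first three kernels is of the form $(\alpha,\alpha)$. It preserves the fourth if and only if $\alpha$ commutes with $u$, that is $\alpha\in K$. By Lemma \ref{lem:voisin} the diagram is not $\pi_1$-projective. \qed

\begin{remark}
The connectedness of the fibres cannot be dropped, even for two maps with the same source. Let $\Theta_1$ be the group of automorphisms of $T\times T$ generated by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,-y)$. Let $\Theta_2$ be generated by the involution $(x,y)\mapsto(x,ux-y)$. Choose a simply connected projective manifold $P$ on which $\Theta_1\times\Theta_2$ acts freely \cite{Ser58}, and put $X=T\times T\times P$.

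Suppose that the \'etale covers $X\to X/\Theta_1$ and $X\to X/\Theta_2$ were realised on fundamental groups by two morphisms from a projective manifold $Y$ to projective manifolds. Lifting them to the Galois covers of the targets, we see that the Hodge structure on $H_1(Y,\Q)=K^2$ is invariant under $\Theta_1$ and $\Theta_2$. The commutant of these two groups is $K$, and the proof of Lemma \ref{lem:voisin} gives a contradiction.
\end{remark}

\appendix
\section{Equivariant vector bundles}

The following statement is an analytic form of a result of Kresch and Vistoli \cite{KV04}. It rests on Gabber's theorem that every class in $H^2_{\textup{\'et}}(Z,\mathbb G_m)$ on a projective manifold $Z$ comes from an Azumaya algebra \cite[Theorem 4.2.1]{CTS21}.

\begin{proposition}\label{prop:gabber}
Let a group $G$ act properly on a complex manifold $Q$. Assume that a finite normal subgroup $\Phi$ acts trivially, that $G/\Phi$ acts freely, and that $Q/G$ is projective. Then there is a $G$-equivariant holomorphic vector bundle on $Q$ on whose fibres $\Phi$ acts faithfully.
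\end{proposition}

\begin{proof}
Let $\rho:\Phi\to\mathrm{GL}(W)$ be an irreducible complex representation. The stabiliser $G_\rho\subset G$ of its isomorphism class has finite index. For one element $\gamma$ in each coset of $\Phi$ in $G_\rho$, choose $\tau_\gamma\in\mathrm{SL}(W)$ with
\[
\tau_\gamma\,\rho(k)\,\tau_\gamma^{-1}=\rho(\gamma k\gamma^{-1})\qquad(k\in\Phi),
\]
taking $\tau_1=\mathrm{id}$ for the trivial coset. Put $\tau_{\gamma k}=\tau_\gamma\rho(k)$. By Schur's lemma $\tau_\gamma\tau_{\gamma'}=\alpha(\gamma,\gamma')\tau_{\gamma\gamma'}$ for a $2$-cocycle $\alpha$ of $G_\rho/\Phi$. Taking determinants shows that $\alpha$ has values in $\mu_n$, where $n=|\Phi|\dim W$.

The cocycle $\alpha^{-1}$ defines a class in $H^2(Q/G_\rho,\mu_n)$, and this group agrees with the \'etale cohomology group of the projective manifold $Q/G_\rho$. By Gabber's theorem there is a non-zero vector bundle twisted by this class. In other words, there is a non-zero holomorphic vector bundle $E$ on $Q$ with a projective action of $G_\rho/\Phi$ whose cocycle is $\alpha^{-1}$. Then $E\otimes W$ is $G_\rho$-equivariant, and $\Phi$ acts on its fibres by a multiple of $\rho$. Induce this bundle from $G_\rho$ to $G$, and take the direct sum over all $\rho$.
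\end{proof}

\end{document}
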